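# Collapse of solitary waves in the Ablowitz–Ladik equation with power-law nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the focusing Ablowitz–Ladik lattice with nonlinearity power $\sigma$ has solutions that blow up in finite time if $\sigma>1$, whereas square-summable solutions are global for $1/2\le\sigma\le1$. In every dimension, the least mass capable of collapse is $P_*=(\pi/\sigma)/\sin(\pi/\sigma)$. Below mass $2P_*$, every collapse occurs at a single site and follows one of two power laws, apart from one borderline case at $\sigma=2$. All collapsing solutions of mass $P_*$ are classified. At high frequency, arbitrarily small perturbations lead to collapse of the 2-site solitons for $\sigma>1$ and of the 1-site solitons for $\sigma\ge2$, while the latter are orbitally stable for $1<\sigma<2$.

## I. Introduction

A familiar effect of discreteness in nonlinear Schrödinger (NLS) systems is the arrest of collapse. The continuum equation with nonlinearity $|\psi|^{2\sigma}\psi$ in $D$ dimensions develops singularities when $\sigma D\ge2$ [1]. Its standard discretization conserves the $\ell^2$ norm, which bounds every amplitude, so that only a quasi-collapse onto a few sites is possible [2,3]. The integrable focusing Ablowitz–Ladik (AL) lattice [4] is protected in the same way by its logarithmic norm.

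Cuevas-Maraver, Kevrekidis, Malomed and Guo [5] introduced the AL lattice with a general power $\sigma$. They derived its conserved quantities and computed the stability of its 1-site and 2-site solitons. Their simulations of unstable solitons ended in overflow at $\sigma=1.8634$. They observed that the conservation laws do not exclude an infinite amplitude, and asked whether true collapse occurs.

Subsequent work gave bounds for small data [6]. Hennig, Karachalios, Mantzavinos and Mitsotakis [7] proved local well-posedness and lower bounds on the lifespan over a nonzero background, and found further numerical evidence of blow-up. They list the existence of blow-up for $\sigma>1$, on either a zero or a nonzero background, as an open question. Blow-up has recently been established for the *defocusing* cubic AL equation [8]. That construction pins the neighbors of a site on an invariant circle, which the focusing model does not have.

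In the present work we answer the question of Refs. [5,7] affirmatively, for every $\sigma>1$ and in every dimension. More specifically, we find the sharp mass threshold (Theorem 1), the possible collapse rates (Theorem 2), and all collapsing solutions of minimal mass (Theorem 3). We then show that collapse is an actual outcome of the soliton instabilities (Theorem 4).

These statements are lattice counterparts of theorems of Glassey [9], Weinstein [10], Merle [11], and Berestycki and Cazenave [12], although the mechanism is different and involves no ground state. We borrow the idea of energy trapping from Ref. [12]. We also use McGehee's device of turning a singularity into an equilibrium [13] and continuation from the anti-continuum limit [14]. The local quantities $X$ and $J$ below also appear in Ref. [8].

Section II contains the setup and the theory of collapse. Section III treats the solitons, and Section IV summarizes the results and states what remains open.

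## II. Analytical Considerations

### A. The setup and conservation laws

On $\mathbb Z^D$, let $z=2D$, write $m\sim n$ for nearest neighbors, and put $(S\psi)_n=\sum_{m\sim n}\psi_m$. The model is

$$i\dot\psi_n+(1+|\psi_n|^{2\sigma})(S\psi)_n=0. \tag{1}$$

The equation of Ref. [5], with $D=1$ and coupling constant $C$, is solved by $C^{1/(2\sigma)}\psi(Ct)$. This scaling multiplies all masses below by $C^{1/\sigma-1}$. From now on $C$ and $c$ denote positive constants in estimates, and $\|\cdot\|$ is the $\ell^2$ norm.

For $\sigma\ge1/2$ the vector field is Lipschitz on bounded subsets of $\ell^\infty$ and of $\ell^2$. Solutions are therefore unique and depend continuously on the data. If the forward lifespan $T$ is finite, then $\|\psi(t)\|_\infty\to\infty$ as $t\to T$, and we call this *collapse*. By Gronwall's inequality, $\ell^2$ data remain in $\ell^2$ until $T$. Equation (1) is invariant under $\psi(t)\mapsto\bar\psi(-t)$.

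As in Ref. [5], the mass $P$ and the Hamiltonian $H=-2h$ are conserved, where

$$P=\sum_nG(|\psi_n|^2),\qquad G(\rho)=\int_0^\rho\frac{ds}{1+s^\sigma},\qquad h=\tfrac12\langle\psi,S\psi\rangle. \tag{2}$$

Indeed, $\dot P=-2\,\mathrm{Im}\langle\psi,S\psi\rangle=0$ and $\dot h=\mathrm{Re}\langle S\psi,\dot\psi\rangle=0$. For $\sigma>1$, a site of infinite amplitude carries only the finite mass

$$P_*=G(\infty)=\frac{\pi/\sigma}{\sin(\pi/\sigma)}. \tag{3}$$

We single out the site $0$ and write $a=\psi_0=re^{i\theta}$ and $u=(S\psi)_0$. Let $\hat\psi$ and $\hat S$ be the restrictions of $\psi$ and $S$ to the other sites, and put $f_n=|\psi_n|^{2\sigma}$. Then

$$\dot a=i(1+r^{2\sigma})u,\qquad \dot u=i(Ka+g), \tag{4}$$

where $K=\sum_{m\sim0}(1+f_m)\ge z$ and $g=\sum_{m\sim0}(1+f_m)(\hat S\hat\psi)_m$. Define

$$\bar au=X+iJ,\qquad \zeta=\xi+i\eta=r^{\sigma-2}(X+iJ),\qquad B(\hat\psi)=\tfrac12\langle\hat\psi,\hat S\hat\psi\rangle. \tag{5}$$

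Thus $|\zeta|=r^{\sigma-1}|u|$ and $h=X+B(\hat\psi)$. Equation (4) gives

$$r\dot r=-(1+r^{2\sigma})J,\qquad \dot X=-\mathrm{Im}(\bar ag),\qquad \dot J=Kr^2-(1+r^{2\sigma})|u|^2+\mathrm{Re}(\bar ag). \tag{6}$$

With the time $d\tau=r^\sigma dt$ and $\gamma=1+r^{-2\sigma}$, it follows that

$$(\ln r)_\tau=-\gamma\eta,\qquad \eta_\tau=K-\gamma\xi^2-(\sigma-1)\gamma\eta^2+r^{-2}\,\mathrm{Re}(\bar ag). \tag{7}$$

### B. The collapse criterion and the mass threshold

If $u$ were frozen, $a$ would run to infinity along a straight line in finite time. For $\sigma>1$ it does so too quickly for the neighbors to respond.

**Lemma 1.** *Let $\sigma>1$ and $\kappa=(\sigma-1)/(2z^216^\sigma)$. Suppose that bounded initial data satisfy, for some $M$,*

$$\|\hat\psi\|_\infty\le M,\qquad r\ge4M,\qquad \kappa|\zeta|^2\ge1+M^{2\sigma},\qquad J\le0. \tag{8}$$

*Then the solution collapses at a time*

$$T\le\frac{4^\sigma}{(2\sigma-1)\,r(0)^\sigma|\zeta(0)|}. \tag{9}$$

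*Moreover, $\hat\psi(t)$ converges in $\ell^\infty$ (in $\ell^2$ for $\ell^2$ data), $u(t)\to u_*\ne0$, and*

$$\psi_0(t)=i\frac{u_*}{|u_*|}\big[(2\sigma-1)|u_*|(T-t)\big]^{-1/(2\sigma-1)}(1+o(1)). \tag{10}$$

*Proof.* Put $r_0=r(0)$ and $U=|u(0)|\le zM$. Consider the longest time interval on which $\|\hat\psi(t)-\hat\psi(0)\|_\infty\le U/(5z)$. On it, $|u-u(0)|\le U/5$ and $\|\hat\psi\|_\infty\le2M$.

In the time $ds=(1+r^{2\sigma})dt$ we have $da/ds=iu$. Since $J(0)\le0$, we have $|a(0)+iu(0)s|^2\ge r_0^2+U^2s^2$. Hence

$$r\ge\frac{r_0+Us}{\sqrt2}-\frac{Us}5\ge\frac{r_0+Us}2\ge2M,\qquad \int r\,dt\le\int r^{1-2\sigma}ds\le\frac{4^\sigma r_0^{2-2\sigma}}{4(\sigma-1)U}. \tag{11}$$

For $n\ne0$ we have $|\dot\psi_n|\le4^\sigma z(1+M^{2\sigma})r$. The third condition in (8) reads $(1+M^{2\sigma})r_0^{2-2\sigma}\le\kappa U^2$, so (11) gives

$$|\psi_n(t)-\psi_n(0)|\le\frac{16^\sigma z\kappa U}{4(\sigma-1)}=\frac U{8z}.$$

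This improves the assumed bound, so the interval is the whole lifespan. The estimate $T\le\int r^{-2\sigma}ds$ then gives (9).

Because $\int r\,dt<\infty$, $\hat\psi$ converges in $\ell^\infty$, and $|u_*|\ge4U/5$. For $\ell^2$ data, use also $\|d\hat\psi/dt\|\le C(r+\|\hat\psi\|)$. Since $\hat\psi$ is bounded, $r\to\infty$, and therefore $s\to\infty$ and $a=iu_*s(1+o(1))$. Substituting this into $T-t=\int_s^\infty(1+r^{2\sigma})^{-1}ds$ yields (10). ∎

By time reversal, the same conditions with $J\ge0$ give collapse backward in time. With strict inequalities, (8) defines an open set.

No decay is required in the lemma. In particular, a constant background $\psi_n=q>0$ collapses once $\psi_0$ is raised to a sufficiently large positive value. This settles the nonzero-background question of Ref. [7].

**Theorem 1.** *Consider $\ell^2$ solutions of Eq. (1).*

*(i) If $1/2\le\sigma\le1$, or if $\sigma>1$ and $P<P_*$, the solution is global and bounded.*

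*(ii) If $\sigma>1$, collapsing solutions exist for every mass $P\ge P_*$. For each $P>P_*$, there are data of mass $P$ with a whole neighborhood of collapsing data.*

*(iii) If $\sigma\ge2$ and $P_0<2P_*$, there is $h_0$ such that every solution with $P\le P_0$ and $|h|\ge h_0$ collapses in both time directions.*

*Proof.* Part (i) follows directly from the conservation law, since $G(|\psi_n|^2)\le P<G(\infty)$.

For (ii) with $P>P_*$, take a finitely supported $\hat\psi\ge0$ of mass $P-P_*$ with $u>0$, and put $\psi_0=iR$. As $R\to\infty$, multiplying $\hat\psi$ by a factor $1+o(1)$ makes the total mass exactly $P$. For large $R$, (8) holds strictly. The case $P=P_*$ is covered by Theorem 3 below.

For (iii), choose $M$ with $2G(M^2)>P_0$. At any given time, place the origin at a site of largest modulus. Then $\|\hat\psi\|_\infty\le M$ and $\|\hat\psi\|^2\le(1+M^{2\sigma})P_0$, so $|X|\ge|h|-C$. Since $|X|\le zMr$, a large $|h|$ forces $r\ge\max(1,4M)$, and then $|\zeta|\ge|X|$ is large as well.

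Thus Lemma 1 or its time reversal applies at every instant. Every instant therefore lies within a fixed distance of an endpoint of the existence interval, so that interval is bounded. ∎

### C. The collapse rates

**Theorem 2.** *Let $\sigma>1$, and let a solution with $P<2P_*$ collapse at time $T$. Then exactly one site, say $0$, becomes unbounded, and $\hat\psi(t)$ converges in $\ell^2$. Let $u_*$ and $K_*$ be the limits of $u$ and $K$.*

*(a) If $u_*\ne0$, then (10) holds, and all nearby solutions collapse in the same way.*

*(b) If $u_*=0$, then $\zeta\to\xi_*+i\eta_*$, and*

$$\lim_{t\to T}\frac{|\psi_0(t)|^{-\sigma}}{T-t}=\sigma|\eta_*|,\qquad \eta_*=-\sqrt{\frac{K_*-\xi_*^2}{\sigma-1}}. \tag{12}$$

*Here $\xi_*=0$ if $\sigma\ne2$, while $\xi_*^2\le K_*$ if $\sigma=2$.*

The amplitude therefore grows as $(T-t)^{-1/(2\sigma-1)}$ or as $(T-t)^{-1/\sigma}$. The only possible exception is $\sigma=2$ with $\xi_*^2=K_*$, where the growth would be faster.

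*Proof.* Choose $M$ with $2G(M^2)>P$. For $t$ near $T$, exactly one site has modulus above $M$, and by continuity it is always the same site. Take it as the origin. Then $r\to\infty$, while $\|\hat\psi\|$ and $X=h-B(\hat\psi)$ stay bounded.

If (8) holds at some time, Lemma 1 gives $u_*\ne0$ and (10). By (10), the conditions (8) hold strictly near $T$, after enlarging $M$. Continuous dependence then proves (a).

Suppose instead that (8) never holds. For $t$ near $T$, the inequality $\kappa|\zeta|^2\ge1+M^{2\sigma}$ cannot hold with $J>0$ either. Otherwise the time-reversed lemma would give a singularity in the past, within a time $O(r^{-\sigma})$. Hence $\zeta$ is bounded and $u=O(r^{1-\sigma})\to0$. By (7), $\tau\to\infty$, and the last term in the equation for $\eta$ is $O(1/r)$. We next show that $\xi$ and $\hat\psi$ converge.

*The case $\sigma<2$.* Here $\xi=r^{\sigma-2}X\to0$. At late times, $\eta_\tau\ge1/2$ in the strip $|\eta|\le(\sigma-1)^{-1/2}$, so $\eta$ eventually stays on one side of this strip. It must be the negative side, because $r\to\infty$. Then $\dot r\ge cr^{\sigma+1}$, so $\int r\,dt<\infty$ and $\hat\psi$ converges.

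*The case $\sigma\ge2$.* Introduce

$$Y=X+\mathrm{Re}(\bar ug)/K,\qquad Y_m=\psi_m-(1+f_m)u/K\quad(m\sim0).$$

Equations (4) and (6) give $\dot X=-\mathrm{Re}(\dot{\bar u}g)/K$. The time derivatives of $f_m$, $K$ and $g$ are $O(r)$. Consequently,

$$\dot Y=O(r|u|)=O(r^{2-\sigma}),\qquad \dot Y_m=O(1+r|u|)=O(1). \tag{13}$$

The sites not adjacent to the origin have a time derivative bounded in $\ell^2$. Hence $\hat\psi$ and $X$ converge. For $\sigma=2$ we have $\xi=X$, so $\xi$ converges too.

For $\sigma>2$, we have $X=r^{2-\sigma}\xi\to0$, so $Y\to0$. Integrating (13) backward from $T$ shows that

$$|\xi(t)|\le C\big(1/r(t)+T-t\big)\quad\text{whenever}\quad r(t)=\min_{[t,T)}r.$$

If $r$ were not eventually nondecreasing, there would be such times arbitrarily near $T$ that are also interior minima of $r$. At these times $\eta=0$, and (7) gives $\eta_\tau>0$. This makes $r$ a strict local maximum, a contradiction. So $r$ is eventually nondecreasing, the bound on $\xi$ holds at all late times, and $\xi\to0$.

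*The limit of $\eta$.* In all cases,

$$\eta_\tau=K_*-\xi_*^2-(\sigma-1)\eta^2+o(1).$$

At late times, a level that is not a zero of the limiting right-hand side can be crossed in only one direction. The bounded function $\eta$ therefore converges, and its limit must be such a zero. The limit is nonpositive because $r\to\infty$. Finally, $d(r^{-\sigma})/dt=\sigma\gamma\eta$ gives (12). ∎

The bound $2P_*$ cannot be raised in the assertion that only one site blows up. Solutions odd in the first coordinate reduce to a half-lattice, on which the proof of Lemma 1 is unchanged. They give simultaneous collapse at two sites for every $P>2P_*$.

### D. Collapse at the minimal mass

**Theorem 3.** *Let $\sigma>1$. A collapsing solution with $P=P_*$ and a given value of $h$ exists if and only if*

- *$1<\sigma<2$ and $h$ is arbitrary, or*
- *$\sigma=2$ and $h^2<z$, or*
- *$\sigma>2$ and $h=0$.*

*For each such $h$ it is unique up to translations in space and time and a constant phase. It satisfies $\|\hat\psi\|\to0$ and (12) with $K_*=z$, where $\xi_*=h$ if $\sigma=2$.*

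*Proof.* Let $e$ be the indicator of the neighbors of $0$, and put

$$W=r^{\sigma-1}e^{-i\theta}\hat\psi=\frac\zeta z\,e+V,\qquad \langle e,V\rangle=0.$$

Then $\|W\|^2=|\zeta|^2/z+\|V\|^2$. No two neighbors of $0$ are adjacent, so $B(W)$ is affine in $\xi$ and $|B(W)|\le C\|W\|\|V\|$. Since $\theta_\tau=\gamma\xi$, Eq. (1) and the conservation of $h$ give

$$W_\tau=-\gamma\big[(\sigma-1)\eta+i\xi\big]W+i\big(1+r^{-2\sigma(\sigma-1)}|W|^{2\sigma}\big)\big(e+r^{-\sigma}\hat SW\big), \tag{14}$$

$$\xi+r^{-\sigma}B(W)=hr^{\sigma-2}. \tag{15}$$

The last product in (14) is taken site by site.

*Necessity.* For a collapsing solution of mass $P_*$,

$$\sum_{n\ne0}G(|\psi_n|^2)=P_*-G(r^2)=\frac{r^{2-2\sigma}}{\sigma-1}(1+o(1)).$$

Thus $\hat\psi\to0$ and $\|W\|^2\to1/(\sigma-1)$. Theorem 2(b) applies with $K_*=z$ and gives $|\zeta|^2\to z/(\sigma-1)$, so $V\to0$. Equation (15) now forces $h=0$ if $\sigma>2$, and $h=\xi_*$ with $h^2\le z$ if $\sigma=2$.

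To exclude $h^2=z$ at $\sigma=2$, note that $G(\rho)=\arctan\rho$ in this case. The mass relation gives

$$\xi^2+\eta^2+z\|V\|^2\le z+Cr^{-4},$$

while (15) gives $\xi^2\ge z-Cr^{-2}\|V\|$. Together they imply $|\eta|\le Cr^{-2}$. Then $d(\ln r)/dt=-\gamma r^2\eta$ is bounded, which rules out collapse.

*Existence and uniqueness.* Fix an admissible $h$, so that $\eta_*<0$. Put $y=r^{-\nu}$, where $\nu>0$ is smaller than $\sigma$ and $2\sigma(\sigma-1)$, and also smaller than $2-\sigma$ if $\sigma<2$. Every negative power of $r$ in (14) and (15) becomes a power $|y|^\alpha$ with $\alpha>1$.

Solving (15) for $\xi$ reduces the flow on the level set of $h$ to a $C^1$ system for $(y,\eta,V)$, defined near $(0,\eta_*,0)$. This point is an equilibrium, with linearization

$$y_\tau=\nu\eta_*y,\qquad (\eta-\eta_*)_\tau=-2(\sigma-1)\eta_*(\eta-\eta_*),\qquad V_\tau=-\big[(\sigma-1)\eta_*+i\xi_*\big]V.$$

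It is hyperbolic, and $y$ is its only stable direction. By the stable manifold theorem in Banach spaces [15], the orbits that remain near it for all later times form a local graph over the $y$ axis. Exactly one such orbit has $y>0$.

Along this orbit $r$ grows exponentially in $\tau$, so $t=\int r^{-\sigma}d\tau$ has a finite limit. Recovering $t$ and $\theta$ by quadrature gives a collapsing solution of (1), whose mass is $\lim[G(r^2)+O(r^{2-2\sigma})]=P_*$. The two integration constants are a time shift and a phase.

Conversely, we showed above that every collapsing solution of mass $P_*$ converges to this equilibrium. It therefore lies on this orbit. ∎

## III. Results for the Discrete Solitons

### A. The anti-continuum limit

We turn to standing waves $\psi_n=\phi_ne^{i\mu t}$ with $\sigma>1$ and large $\mu$. In the notation of Ref. [5], $\mu$ equals $2$ plus the ratio of $\omega$ to the coupling constant. Put $\varepsilon=1/\mu$, and let primes denote derivatives with respect to $s=\mu t$.

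For 2-site solitons, the substitution $\psi=\varepsilon^{-1/(2\sigma)}e^{is}\chi$ gives

$$\chi_n'=i\big[(\varepsilon+|\chi_n|^{2\sigma})(S\chi)_n-\chi_n\big]. \tag{16}$$

At $\varepsilon=0$ there is an equilibrium equal to $1$ at the origin and at one neighbor, and to $0$ elsewhere.

For 1-site solitons, we set $\psi_0=\varepsilon^{-1/\sigma}e^{is}\chi_0$ and $\hat\psi=\varepsilon^{1-1/\sigma}e^{is}\hat\chi$, which gives

$$\chi_0'=i\big[(\varepsilon^2+|\chi_0|^{2\sigma})(S\chi)_0-\chi_0\big],\qquad \hat\chi'=i\big[(1+\varepsilon^{2\sigma-2}|\hat\chi|^{2\sigma})(\chi_0e+\varepsilon\hat S\hat\chi)-\hat\chi\big]. \tag{17}$$

At $\varepsilon=0$ there is an equilibrium $\chi_0=z^{-1/(2\sigma)}$, $\hat\chi=\chi_0e$.

In both cases, the vector field $\mathcal F_\varepsilon$ converges to $\mathcal F_0$ in $C^1$ on bounded subsets of $\ell^2$. The flow of $\mathcal F_0$ preserves a complex plane $\mathcal E$ containing the equilibrium. It is spanned by the two excited sites for (16), and by the site $0$ and $e$ for (17).

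The linearization $L$ of $\mathcal F_0$ acts as $-i$ on $\ell^2/\mathcal E$. On $\mathcal E$, the real and imaginary parts $v_R,v_I\in\mathbb R^2$ of a perturbation obey $v_I'=A_+v_R$ and $v_R'=-A_-v_I$, where

$$A_+=\begin{pmatrix}2\sigma-1&1\\1&d\end{pmatrix},\qquad A_-=\begin{pmatrix}-1&1\\1&-1\end{pmatrix}.$$

Here $d=2\sigma-1$ for (16) and $d=-1$ for (17).

Since $\det A_+\ne0$, the implicit function theorem continues each equilibrium to a locally unique real equilibrium $\chi^\varepsilon$. Its tail solves a linear system with small positive coefficients, so it is positive by a Neumann series. These are the solitons considered below.

The spectrum of $L$ is $\{0,\pm i,\pm\lambda\}$, where $\lambda^2=-\mathrm{tr}(A_-A_+)$, that is,

$$\lambda^2=4(\sigma-1)\quad\text{(2-site)},\qquad \lambda^2=2(\sigma-2)\quad\text{(1-site)}. \tag{18}$$

**Theorem 4.** *Fix $\sigma>1$ and $D$, and let $\mu$ be sufficiently large.*

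*(i) The 1-site soliton with $\sigma<2$ has $P<P_*$ and is orbitally stable in $\ell^2$.*

*(ii) The 2-site soliton, and the 1-site soliton with $\sigma>2$, have an unstable eigenvalue $(\lambda+o(1))\mu$, with $\lambda>0$ given by (18). In each case, there is a solution that tends to the soliton as $t\to-\infty$ and collapses according to (10).*

*(iii) For $\sigma=2$, every $\ell^2$ neighborhood of the 1-site soliton contains data that collapse according to (10).*

### B. Stable solitons

In the variables of (17), the conserved quantities

$$\tilde P=\varepsilon^{2/\sigma-2}(P-P_*),\qquad \tilde h=\varepsilon^{2/\sigma-1}h$$

converge in $C^2$ near the equilibrium as $\varepsilon\to0$. With $\rho=|\chi_0|^2$, their limits are $\|\hat\chi\|^2-\rho^{1-\sigma}/(\sigma-1)$ and $\mathrm{Re}(\bar\chi_0\langle e,\hat\chi\rangle)$.

At the limiting equilibrium, $\rho=\rho_0=z^{-1/\sigma}$ and $\tilde P=E:=(\sigma-2)\rho_0^{1-\sigma}/(\sigma-1)$. On the level set $\tilde P=E$ at $\varepsilon=0$,

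$$\rho\|\hat\chi\|^2=F(\rho):=E\rho+\frac{\rho^{2-\sigma}}{\sigma-1},\qquad F'(\rho_0)=0,\qquad F''(\rho)=(\sigma-2)\rho^{-\sigma}, \tag{19}$$

$$\tilde h=\sqrt{zF(\rho)}\left(1-\frac12\left\|\frac{\hat\chi}{\|\hat\chi\|}-\frac{\chi_0}{|\chi_0|}\frac e{\sqrt z}\right\|^2\right).$$

*Proof of Theorem 4(i).* For $\sigma<2$ we have $E<0$, so $P<P_*$ for small $\varepsilon$. Also $F''<0$. The limiting equilibrium is thus a nondegenerate maximum of $\tilde h$ on its mass level, modulo the phase.

For large fixed $A$, the conserved functional

$$\tilde P-2\tilde h+A\big[\tilde P-\tilde P(\chi^\varepsilon)\big]^2$$

has a critical point at $\chi^\varepsilon$. Its Hessian is coercive orthogonally to $i\chi^\varepsilon$ at $\varepsilon=0$, and hence also for small $\varepsilon$. It is therefore a Lyapunov function for the orbit, as in Ref. [16]. ∎

These solitons have $h\to\infty$ as $\mu\to\infty$, so the condition $\sigma\ge2$ in Theorem 1(iii) is sharp.

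### C. Collapse along the unstable manifold

*Proof of Theorem 4(ii).* The eigenvalue $\lambda$ of $L$ is simple and isolated, so it persists for small $\varepsilon$. Let $v_+$ be its eigenvector and $\Pi$ its spectral projection. The rest of the spectrum lies in the closed left half-plane, so $\|e^{Ls}(1-\Pi)\|\le Ce^{\lambda s/4}$ for $s\ge0$.

Put $N_\varepsilon(v)=\mathcal F_\varepsilon(\chi^\varepsilon+v)-Lv$. This map vanishes at $0$, and its Lipschitz constant on a small ball is small when $\varepsilon$ is small. For a small fixed real $c_0$, consider the Lyapunov–Perron equation

$$v(s)=c_0e^{\lambda s}v_++\int_0^se^{\lambda(s-s_1)}\Pi N_\varepsilon(v(s_1))\,ds_1+\int_{-\infty}^se^{L(s-s_1)}(1-\Pi)N_\varepsilon(v(s_1))\,ds_1.$$

It is a uniform contraction on a small ball for the norm $\sup_{s\le0}e^{-\lambda s/2}\|v(s)\|$. Its solution $v^\varepsilon$ gives an orbit tending to $\chi^\varepsilon$ as $s\to-\infty$. Moreover, $v^\varepsilon\to v^0$, because the Lipschitz constant of $N_\varepsilon-N_0$ tends to zero.

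The limiting orbit lies in $\mathcal E$. The real part of $v_+$ is a nonzero multiple of $(1,-1)$, so we may choose the sign of $c_0$ to make $|\chi_0(0)|$ exceed its equilibrium value $r_e$.

Let $r,u,J$ now be computed from $\chi$. The conserved quantities of the limiting orbit take their equilibrium values. For (16), these are $X=1$ and $r^{2-2\sigma}+|u|^{2-2\sigma}=2$. For (17), we use (19). This gives, respectively,

$$J^2=\big[r^{2-2\sigma}(2-r^{2-2\sigma})\big]^{-1/(\sigma-1)}-1,\qquad J^2=z\big[F(r^2)-F(\rho_0)\big].$$

Both expressions have a double zero at $r_e$ and are positive for $r>r_e$.

Since $rr'=-r^{2\sigma}J$, the orbit cannot reach $r_e$ in finite time. It tends to $r_e$ in the past, so $J<0$ throughout, and $r$ increases without bound. Meanwhile $\hat\chi$ stays bounded, and $|u|$ tends to the positive limit $2^{-1/(2\sigma-2)}$ or $\sqrt{zE}$, respectively.

In the scaled variables, with $M$ bounding $\hat\chi$, the criterion (8) follows from $J<0$, $r>4M$, and

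$$\kappa r^{2\sigma-2}|u|^2>\varepsilon+M^{2\sigma}\quad\text{for (16)},\qquad \kappa r^{2\sigma-2}|u|^2>1+\varepsilon^{2\sigma-2}M^{2\sigma}\quad\text{for (17)}.$$

The limiting orbit satisfies these strict inequalities at some time. By continuous dependence, so does the orbit with small $\varepsilon>0$, and Lemma 1 applies. ∎

### D. The quintic case

At $\sigma=2$ the 1-site eigenvalue in (18) vanishes. We expand one order further and use energy trapping.

*Proof of Theorem 4(iii).* We use the variables of Section II D and put

$$\delta=r^{-2},\qquad p=P-P_*,\qquad b=\hat Se,\qquad k=\frac{\|b\|^2}z-\frac{z-z^{-1}}3.$$

The entries of $b$ are nonnegative integers with sum $z(z-1)$, so $\|b\|^2\ge z(z-1)$ and $k>0$. The exact relations are

$$p=\sum_{n\ne0}\arctan(\delta|W_n|^2)-\arctan\delta,\qquad h=\xi+\delta B(W),\qquad \delta_\tau=2\gamma\eta\delta. \tag{20}$$

The soliton is an equilibrium of (14) with $\eta=0$, $\delta=\delta_0$ and $V=V_s$. As $\mu\to\infty$, we have $\delta_0\to0$ and $W\to e/\sqrt z$. Equations (14) and (20) then give $V_s=O(\delta_0)$, $\xi^2=z+O(\delta_0^2)$ and $p=O(\delta_0^3)$.

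We work on the mass level of the soliton, with $\xi>0$. For $\delta$ comparable to $\delta_0$ and $\eta,V=O(\delta_0)$, Taylor expansion of (20) gives

$$\xi^2+\eta^2+z\|V\|^2=z+\frac{zp}\delta-\frac{z-z^{-1}}3\delta^2+O(\delta_0^3),\qquad h^2=\xi^2+2\delta\,\mathrm{Re}\langle b,V\rangle+O(\delta_0^3).$$

Combining these with (7) and (14), we obtain

$$\begin{aligned}
h^2&=z+zp/\delta+k\delta^2-\eta^2-z\|V-\delta b/z\|^2+O(\delta_0^3),\\
\eta_\tau&=z-h^2+3k\delta^2-\eta^2+3\delta\,\mathrm{Re}\langle b,V-\delta b/z\rangle+O(\delta_0^3),\\
V_\tau&=-i\sqrt z\,(V-\delta b/z)+O(\delta_0^2).
\end{aligned} \tag{21}$$

Evaluating (21) at the soliton, whose value of $h$ we call $h_s$, yields

$$V_s=\delta_0b/z+O(\delta_0^2),\qquad h_s^2=z+3k\delta_0^2+O(\delta_0^3),\qquad zp=2k\delta_0^3+O(\delta_0^4).$$

*Leaving the soliton.* Set

$$\delta=\delta_0\Delta,\qquad \eta=\delta_0q,\qquad V=V_s+\delta_0\big[(\Delta-1)b/z+w\big],$$

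and let $\varrho=|1-\Delta|+|q|+\|w\|$. Fix a small $\Delta_1>0$, specified below independently of $\delta_0$. For $\Delta_1\le\Delta\le2$ and bounded $(q,w)$, the remainders in (21) are smooth in $(\Delta,q,w)$, and their first two derivatives obey the same bounds.

The soliton is an equilibrium and a critical point of $h$ on its mass level. Subtracting its values therefore gives, with $\mathcal H=(h^2-h_s^2)/\delta_0^2$,

$$\begin{aligned}
\mathcal H&=k(1-\Delta)^2(\Delta+2)/\Delta-q^2-z\|w\|^2+O(\delta_0\varrho^2),\\
q_\tau&=\delta_0\big[3k(\Delta^2-1)-\mathcal H-q^2+3\Delta\,\mathrm{Re}\langle b,w\rangle+O(\delta_0\varrho)\big],\\
w_\tau&=-i\sqrt z\,w+O(\delta_0\varrho).
\end{aligned} \tag{22}$$

Take data with $q=0$, $w=0$ and $\Delta<1$ arbitrarily close to $1$. They have $\mathcal H>0$, and $\mathcal H$ is conserved. As long as $\Delta\ge\Delta_1$, the first line of (22) keeps $1-\Delta$ above a positive constant and gives $\varrho\le C(1-\Delta)$.

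The bounded quantity

$$\tilde q=q-3\delta_0z^{-1/2}\Delta\,\mathrm{Re}\langle b,iw\rangle$$

is chosen to cancel the term linear in $w$. For small $\delta_0$ it satisfies $\tilde q_\tau\le-k\delta_0(1-\Delta)$. Hence $\Delta$ reaches $\Delta_1$ in finite time, and it does so with $\eta\le0$.

*Reaching the singularity.* For $\delta\le\Delta_1\delta_0$ we use cruder estimates, with constants independent of $\Delta_1$ and $\delta_0$. The mass relation in (20) gives

$$\|\hat\psi\|^2\le2(\delta+p),\qquad \xi^2+z\|V\|^2\le z+C(p/\delta+\delta^2).$$

The energy relation gives $\xi^2\ge h^2-C\delta\|W\|\|V\|$, where $h^2>z$ and $\delta\|W\|\le C(\delta+\sqrt{p\delta})$. It follows that $\|V\|\le C(\delta+\sqrt{p/\delta})$.

Furthermore, $K\le z+C(\delta+p)^2$ and $r^{-2}|ag|\le C\delta\|V\|$. Equation (7) therefore yields

$$\eta_\tau\le z-h^2+C\big(\delta^2+\sqrt{p\delta}+p\big)\le\big[-3k+C(\sqrt{\Delta_1}+\delta_0)\big]\delta_0^2\le-k\delta_0^2,$$

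provided $\Delta_1$ and then $\delta_0$ are chosen small enough.

Thus $\eta$ decreases at a definite rate and $\delta$ keeps decreasing. If $\tau$ ranges over a half-line, $r$ grows at least exponentially in $\tau$. In either case $\int r^{-2}d\tau$ is finite, so the solution collapses.

Finally, $P<2P_*$, so Theorem 2 applies. Its alternative (b) requires $\eta$ to remain bounded as $\tau\to\infty$, which is impossible here. Hence (10) holds. ∎

## IV. Conclusions and future challenges

The power-law AL lattice undergoes true collapse for every $\sigma>1$. Its threshold $P_*$ is the mass of a single site of infinite amplitude. Unlike in the continuum, neither this threshold nor the critical exponents depend on the dimension. A second critical power, $\sigma=2$, governs the family of minimal-mass solutions. It also separates stable high-frequency 1-site solitons from those that can collapse under arbitrarily small perturbations. This agrees with the stability boundary computed in Ref. [5], which tends to $2$ at weak coupling.

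Several questions remain open. Theorem 4 concerns large $\mu$ and does not cover the simulations of Ref. [5] at $\mu=3$. For those, Theorem 1 supplies the necessary condition $P\ge P_*$ for collapse, and Lemma 1 supplies a sufficient condition that can be checked at finite amplitude. For $P\ge2P_*$ we have not classified the singularities, and in particular have not excluded simultaneous collapse of adjacent sites. Lastly, the borderline case $\sigma=2$, $\xi_*^2=K_*$ of Theorem 2 is ruled out at the minimal mass, but we do not know whether it occurs above it.
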